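\documentclass{elsart}
\usepackage{amsmath}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\kc}{\kappa_{cl}}
\begin{document}
\begin{frontmatter}
\title{Nucleation in a dissipative fluid: Classical growth law versus field hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical and the Langer nucleation rates are compared for a compressible viscous fluid with a diffuse interface and any number of conserved densities. The dynamical prefactor of the field theory is obtained from the linearized hydrodynamic equations, with no assumed jump conditions. It is proved that at any supersaturation the critical nucleus has exactly one growing mode, whose rate obeys a maximum principle and cannot be raised by viscosity. For a nucleus of large radius $R$, and at equal statistical factors, the ratio of the two nucleation rates is $1+\varepsilon+O(1/R)$. The correction $\varepsilon=O(R^{-1/2})$ is positive and is given in closed form. The estimate is uniform in the magnitudes of the transport coefficients. The known thermal, diffusive and inertial prefactors are limiting cases, whereas the prefactors which increase with viscosity are excluded for these equations.
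\end{abstract}
\end{frontmatter}

Condensation of a vapor, boiling of a liquid, demixing of a solution and, in some models, hadronization of a quark--gluon plasma all begin with the rare appearance of a critical nucleus. The frequency of such events is a product of two factors. The statistical factor counts the critical nuclei in equilibrium, and the dynamical one tells how quickly they leave the top of the barrier. The classical theory of Becker, D\"oring and Zeldovich (BDZ) \cite{BD,Ze} takes the dynamical factor from a macroscopic law of growth. In the field theory of Langer \cite{La} it is the growth rate $\kappa$ of the unstable mode at a saddle point of the free energy functional.

Bravina and Zabrodin \cite{BZ} showed that, for one order parameter and a diffusion law of growth, the two nucleation rates take the same form. Their argument inserts one and the same growth rate into both theories. For finitely many diffusing coordinates, Berezhkovskii and Szabo \cite{BS} later found a reaction coordinate which reproduces Langer's rate. Lutsko and Dur\'an-Olivencia \cite{LD} recovered the classical theory from overdamped fluctuating hydrodynamics by restricting the density to a family of profiles. For a fluid with inertia, viscosity and heat flow, one still has to find out whether the growth rate of the field theory is the macroscopic one.

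The literature gives conflicting answers. It contains the three expressions
\begin{equation}
\kappa_1=\left[\frac{2\sigma\rho_o}{(\Delta\rho)^2R^3}\right]^{1/2},\quad
\kappa_2=\frac{2\sigma\lambda T}{\ell^2R^3},\quad
\kappa_3=\frac{2\sigma\left[\lambda T+2(\zeta+\frac43\eta)\right]}{(\Delta w)^2R^3}.
\label{old}
\end{equation}
Here $R$ is the critical radius, $\sigma$ the surface tension, $\rho_o$ the ambient density, and $\ell$ the latent heat per unit volume of the new phase. Further, $\Delta\rho$ and $\Delta w$ are the jumps of the mass and enthalpy densities, $\lambda$ is the thermal conductivity, and $\eta$, $\zeta$ are the viscosities. The first expression is due to Langer and Turski \cite{LT}, and the second to Kawasaki \cite{Ka} and to Turski and Langer \cite{TL}. The third was proposed by Csernai and Kapusta \cite{CK} for a baryon-free plasma and extended to $\lambda\neq0$ by Venugopalan and Vischer \cite{VV}. For the same plasma Ruggeri and Friedman \cite{RF} obtained $\kappa_1$, with $\rho$ replaced by $w$. Shukla et al.\ \cite{SMG} added a positive viscous term to it, and both results were rejected in Ref.~\cite{CKO}.

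These derivations rest on assumed jump conditions or on approximate solutions in the wall, and they provide no error estimate. The closest rigorous results known to us concern the instability of bubbles without dissipation \cite{dB} and the Cahn--Hilliard spectrum in a bounded domain \cite{AF}.

In this paper we determine $\kappa$ from the field equations themselves. We first recall the classical rate and its growth law. Then we derive a maximum principle for $\kappa$, Eq.~(\ref{max}), valid at any supersaturation. Next we prove the main result, Eq.~(\ref{main}), which gives the ratio of the two nucleation rates with a controlled error. Finally we apply it to a vapor, a solution and a plasma.

The classical rate is $I^{BDZ}=gN^{eq}Z$. Here $N^{eq}$ is the equilibrium distribution of radii, taken at $R=2\sigma/\Delta p$, and $\Delta p$ is the excess pressure of the new phase. The Zeldovich factor is $Z=(\gamma/2\pi k_BT)^{1/2}$, with $\gamma=8\pi\sigma$. If the macroscopic equations make a small deviation from the critical radius grow as $\exp(\kc t)$, then $g=k_BT\kc/\gamma$ \cite{Ze,BZ}, and
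\begin{equation}
I^{BDZ}=\frac{\kc}{2\pi}\,\frac{N^{eq}}{Z}\ .
\label{bdz}
\end{equation}

Let the fluid be described by the densities $u=(u_1,\ldots,u_{\cal N})$ of quantities which are conserved in the linear approximation, such as the masses of the components and the entropy. The mass density is $\rho=m\cdot u>0$, with a constant vector $m$. Any set of fluxes $J=(J_1,\ldots,J_{\cal N})$ splits uniquely into convection and diffusion,
\begin{equation}
J=u\,\xi+h\ ,\qquad \xi=m\cdot J/\rho\ ,\qquad m\cdot h=0\ .
\label{split}
\end{equation}
Diffusion is governed by a symmetric Onsager matrix $\Lambda$, with $\Lambda m=0$. It is positive definite on the subspace $m\cdot h=0$, and $\Lambda^{-1}$ denotes its inverse there. For ${\cal N}=1$ both $h$ and $\Lambda$ are absent.

We label the inner and outer phases by $i$ and $o$, and put $\Delta u=u_o-u_i$. A sharp sphere growing with velocity $\dot R$ is fed by the quasi-stationary flux $\dot R\,\Delta u\,R^2/r^2$. The convective and diffusive parts of $\Delta u$ in the outer phase are $\Delta\rho/\rho_o$ and $h_o=\rho_i(u_o/\rho_o-u_i/\rho_i)$. The kinetic energy is therefore $2\pi R^2a\dot R^2$ and the dissipated power is $4\pi R^2b\dot R^2$, where
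\begin{equation}
a=R\,\frac{(\Delta\rho)^2}{\rho_o}\ ,\qquad
b=R\,h_o\cdot\Lambda_o^{-1}h_o+\Gamma\ ,
\label{ab}
\end{equation}
and $\Gamma$ is the friction coefficient of the interface. Thus $\kc$ is the positive root of
\begin{equation}
a\kc^2+b\kc=2\sigma/R^2\ .
\label{cl}
\end{equation}
Balances of this kind go back to Kagan's theory of boiling \cite{Kag}. The field theory will supply the value of $\Gamma$. The viscous stress in the outer phase would change $b$ only by a relative amount $O(1/R)$ under the assumptions made below, and it is omitted.

The Langer rate is $I^L=(\kappa/2\pi)\,\Omega_0\exp(-\Delta F_c/k_BT)$, where $\Omega_0$ is the statistical prefactor and $\Delta F_c$ the barrier. As in Ref.~\cite{BZ}, we give both theories the same equilibrium population of nuclei, $N^{eq}/Z=\Omega_0\exp(-\Delta F_c/k_BT)$. Then
\begin{equation}
I^L/I^{BDZ}=\kappa/\kc\ .
\label{ratio}
\end{equation}

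To calculate $\kappa$ we use the van der Waals functional with one order parameter $\varphi=u_1$,
\begin{equation}
F=\int\left[\tfrac12\rho v^2+e(u)-\mu\cdot u+p_o+\tfrac12K(\nabla\varphi)^2\right]d^3x\ .
\label{F}
\end{equation}
Here $v$ is the velocity, $K>0$ is constant, and $\mu$, $p_o$ are the potentials and the pressure of the ambient medium. The energy density $e$ is smooth, and its Hessian with respect to $u_2,\ldots,u_{\cal N}$ is positive definite. Minimization of $e-\mu\cdot u+p_o$ over these variables gives a smooth curve $u=U(\varphi)$ and a potential $W(\varphi)$.

We assume that $W$ has two nondegenerate minima $\varphi_o<\varphi_i$ with one maximum between them, and that $W(\varphi_o)=0$, $W(\varphi_i)=-\Delta p<0$. Since the sign of $\varphi$ may be reversed, this covers both droplets and bubbles. The supersaturation $\Delta\mu$ is the shift of $\mu_1$ from coexistence, so that $W=W_0-\varphi\,\Delta\mu+{\rm const}$. The potential $W_0\geq0$ vanishes at its two nondegenerate minima. The planar wall $\varphi_0(x)$ satisfies $\varphi_0'=-(2W_0/K)^{1/2}$, and $\sigma=K\int\varphi_0'^2dx$.

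The critical nucleus is $\bar u=U(\varphi(r))$, where
\begin{equation}
K\nabla^2\varphi=W'(\varphi)\ .
\label{nuc}
\end{equation}
We take the solution constructed by Berestycki and Lions \cite{BL}. It is radial and decreasing, lies between $\varphi_o$ and $\varphi_i$, and tends exponentially to $\varphi_o$. It minimizes $\int(\nabla\varphi)^2d^3x$ at fixed $\int W d^3x$. Because of this minimality the operator $L=-K\nabla^2+W''(\varphi)$ is non-negative on a hyperplane, and so has at most one negative eigenvalue (cf.\ Ref.~\cite{Co}). Differentiating Eq.~(\ref{nuc}), we get for $\psi=-\varphi'$
\begin{equation}
L\psi=-\frac{2K}{r^2}\,\psi\ ,\qquad
\langle\psi,L\psi\rangle=-8\pi\sigma_R\ ,\qquad
\sigma_R=K\int_0^\infty\varphi'^2dr\ .
\label{psi}
\end{equation}
Angular brackets and $\|\cdot\|$ refer to $L^2(d^3x)$. Hence $L$ has exactly one negative eigenvalue $\lambda_1$, with a normalized radial eigenfunction $\psi_1$.

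The hydrodynamic equations \cite{LT,On}, linearized around the nucleus, are
\begin{align}
\partial_t\delta u&=-\dv(\bar u\,v+j)\ , & j&=-\Lambda\nabla\delta\mu\ ,\nonumber\\
\rho\,\partial_tv&=-\bar u\cdot\nabla\delta\mu+\dv\tau(v)\ , &
\delta\mu&=e''(\bar u)\,\delta u-Kn\nabla^2\delta\varphi\ .
\label{hydro}
\end{align}
Here $n=(1,0,\ldots,0)$, and $\tau$ is the Navier--Stokes stress. The coefficients $\eta>0$, $\zeta\geq0$ and $\Lambda$ are smooth functions of $\varphi$. They and $m$ may also depend smoothly on $\Delta\mu$.

For a pure fluid with entropy density $s$ one has $u=(\rho,s)$, $m=(1,0)$ and $\Lambda={\rm diag}(0,\lambda/T)$. For an isothermal mixture the $u_k$ are the partial densities and $e$ is the Helmholtz free energy density. The relativistic equations in the Landau frame, supplemented by a gradient energy, also have the form (\ref{hydro}). In that case $u$ consists of the entropy and charge densities, $m=\mu$, and $\rho$ is the enthalpy density $w$.

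Consider a mode proportional to $e^{zt}$, with ${\rm Re}\,z>0$. In the manner of Biot \cite{Bi} we describe it by the displacements $J=(\bar uv+j)/z$. Then $\delta u=-\dv J$, and the splitting (\ref{split}) with $u=\bar u$ gives $\xi=v/z$ and $h=j/z$. The modes of finite energy and dissipation belong to the Hilbert space $\cal H$ of fields for which $J$, $\dv J$, $\nabla\dv J_1$ and $\nabla\xi$ are square integrable. On $\cal H$ we define
\begin{align}
V(J)&=\int\left[\delta u\cdot e''\delta u+K(\nabla\delta\varphi)^2\right]d^3x
=\langle\delta\varphi,L\,\delta\varphi\rangle+\int\delta u_\perp\cdot e''\delta u_\perp\,d^3x\ ,\nonumber\\
B(J)&=B_\tau(J)+\int h\cdot\Lambda^{-1}h\,d^3x\ ,\qquad
B_\tau(J)=\int\tau(\xi):\nabla\xi\,d^3x\ ,\nonumber\\
M(J)&=\int\rho\,\xi^2d^3x\ ,\qquad Q_z=V+zB+z^2M\ .
\label{forms}
\end{align}
The vector $\delta u_\perp=\delta u-U'\delta\varphi$ has no first component, and the second expression for $V$ follows from $e''U'=W''n$. The corresponding bilinear forms will be written with two arguments. For a test field $\tilde J=\bar u\tilde\xi+\tilde h$, integration by parts gives
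\[
V(J,\tilde J)=\int\left[(\bar u\cdot\nabla\delta\mu)\cdot\tilde\xi+\nabla\delta\mu\cdot\tilde h\right]d^3x\ .
\]
Therefore Eqs.~(\ref{hydro}) are equivalent to
\begin{equation}
Q_z(J,\tilde J)=0\quad\mbox{for all }\tilde J\in{\cal H}\ .
\label{weak}
\end{equation}

Take $\tilde J$ to be the complex conjugate of $J$. The imaginary part of Eq.~(\ref{weak}) is $({\rm Im}\,z)(B+2M\,{\rm Re}\,z)=0$. Korn's inequality $B_\tau\geq\eta_{\min}\|\nabla\xi\|^2$ shows that $B>0$ for $J\neq0$. So every growing mode has a real $z$.

For $z>0$ we put $\alpha(J)=\langle\psi_1,\delta\varphi\rangle$ and $Q_z^+=Q_z+|\lambda_1|\alpha^2$. Since $V+|\lambda_1|\alpha^2\geq0$, we have $Q_z^+\geq zB+z^2M$, which controls $\|J\|$ and $\|\nabla\xi\|$. The inequalities
\[
\langle\delta\varphi,L\,\delta\varphi\rangle\geq K\|\nabla\delta\varphi\|^2-C\|\delta\varphi\|^2\ ,\qquad
\|\delta\varphi\|^2\leq\|J_1\|\,\|\nabla\delta\varphi\|
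\]
show that $Q_z^+$ controls $\|\nabla\delta\varphi\|$ and $\|\delta u\|$ as well. Thus $Q_z^+$ defines an equivalent scalar product in $\cal H$, and there is a unique $J_z$ with $Q_z^+(J_z,\cdot)=\alpha(\cdot)$. Being unique, $J_z$ is spherically symmetric. Equation (\ref{weak}) now reads $J=|\lambda_1|\alpha(J)J_z$. It has a nonzero solution, unique up to a factor, if and only if
\begin{equation}
\Pi(z)\equiv|\lambda_1|\,\alpha(J_z)=|\lambda_1|\max_{J\neq0}\frac{\alpha(J)^2}{Q_z^+(J)}=1\ .
\label{Pi}
\end{equation}

For $z'>z$ and $J\neq0$ we have $Q_z^+<Q_{z'}^+\leq(z'/z)^2Q_z^+$, so $\Pi$ is continuous and strictly decreasing. It tends to zero as $z\to\infty$, because $|\alpha(J)|\leq\|\nabla\psi_1\|\,\|J\|$. To treat small $z$, consider the radial field
\begin{equation}
J^0(r)=\frac1{r^2}\int_0^r r'^2\,\bar u'(r')\,dr'\ ,
\label{J0}
\end{equation}
which shifts the profile rigidly outwards. It belongs to $\cal H$ and has $\delta\varphi=\psi$, $\delta u_\perp=0$, so that $V(J^0)=-8\pi\sigma_R<0$. For small $z$ this gives $Q_z(J^0)<0$, i.e.\ $\Pi(z)>1$. Hence Eq.~(\ref{Pi}) has exactly one root $\kappa$, and $Q_z$ is non-negative precisely when $z\geq\kappa$.

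We have proved the following. {\it At any supersaturation Eqs.~(\ref{hydro}) have exactly one growing mode. It is spherically symmetric and does not oscillate. Its rate is
\begin{equation}
\kappa=\max_{V(J)<0}\kappa[J]\ ,
\label{max}
\end{equation}
where $\kappa[J]$ is the positive root of $M(J)z^2+B(J)z+V(J)=0$. In particular, $\kappa$ cannot increase when $\eta$ or $\zeta$ is increased, and it cannot decrease when $\Lambda$ is increased.}

Similar principles are used for overdamped networks \cite{Du} and for the viscous Rayleigh--Taylor instability \cite{GT}. In the present problem $\kappa[J]$ is the growth rate of a classical model with the single coordinate $J$. The Langer rate is thus the largest of the classical rates, and $\kappa[J^0]$ is an explicit lower bound on $\kappa$.

We turn to the thin wall limit $\Delta\mu\to0$, in which $R=2\sigma/\Delta p\to\infty$. Let $\Lambda$, $\eta$ and $\zeta$ be fixed positive functions of $\varphi$ multiplied by arbitrary amplitudes $\Lambda_*>0$, $\eta_*>0$ and $\zeta_*\geq0$. The amplitudes may depend on $R$ in any way. We write $\nu=\zeta+\frac43\eta$ and $\nu_*=\eta_*+\zeta_*$. We assume that $\Delta\rho\neq0$ at coexistence and, for ${\cal N}>1$, that $h_o\neq0$ there. For a pure fluid the last condition means $\ell\neq0$. From now on the positive constants $C$, $c$, and those implied by the symbol $O$, are independent of $R$ and of the amplitudes.

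The interface friction turns out to be the integral over the planar wall
\begin{equation}
\Gamma=\rho_i^2\int_{-\infty}^\infty\nu\left(\frac{d}{dx}\frac1\rho\right)^2dx\ ,
\label{Gamma}
\end{equation}
of the type familiar from the theory of moving planar phase boundaries \cite{Sl}. To describe the response of the outer phase we introduce the positive definite matrix $H=e''(u_o)$ and two ${\cal N}\times{\cal N}$ matrices $G$ and $k$:
\begin{equation}
GJ=\left(z\rho_o^{1/2}\xi,\ z^{1/2}\Lambda_o^{-1/2}h\right),\quad
k=\left(GH^{-1}G^T\right)^{1/2},\quad
\Xi(z)=G\Delta u\cdot k\,G\Delta u\ .
\label{Gk}
\end{equation}
Here $J$ is split at $u=u_o$, and $h$ is written in an orthonormal basis of the subspace $m\cdot h=0$. The eigenvalues of $k$ are the inverse penetration depths of the acoustic and diffusive disturbances.

The main result is the following. {\it Let $\kc$ be given by Eqs.~(\ref{ab}), (\ref{cl}) and (\ref{Gamma}). Then, for $R\geq C$ and uniformly in $\Lambda_*$, $\eta_*$ and $\zeta_*$,}
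\begin{equation}
\frac{I^L}{I^{BDZ}}=\frac{\kappa}{\kc}=1+\varepsilon+O\!\left(\frac1R\right),\qquad
0<\varepsilon=\frac{R^2\,\Xi(\kc)}{\kc(b+2a\kc)}\leq\frac{C}{\sqrt R}\ .
\label{main}
\end{equation}

For the proof we construct a trial field, evaluate $Q_z$ on it, and show that no other field does appreciably better. It suffices to consider $\kc/2\leq z\leq2\kc$. Each term on the left of Eq.~(\ref{cl}) is at most $2\sigma/R^2$, and $\Gamma\geq c\nu_*$. Therefore
\begin{equation}
z^2+z/\Lambda_*\leq CR^{-3}\ ,\qquad z\nu_*\leq CR^{-2}\ .
\label{apriori}
\end{equation}
These bounds are the source of the uniformity. Define the symmetric matrix $A(\varphi)$ by $J\cdot AJ=z^2\rho\xi^2+z\,h\cdot\Lambda^{-1}h$. Then
\[
Q_z=V+\int J\cdot AJ\,d^3x+zB_\tau\ ,\qquad A_o=G^TG\ .
\]
By Eq.~(\ref{apriori}), $A$ and $dA/d\varphi$ are $O(R^{-3})$, while $G$ and $k$ are $O(R^{-3/2})$. This already gives the bounds on $\varepsilon$.

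We need three properties of the profile. With $d(r)=\varphi_i-\varphi$ for $r<R$ and $d(r)=\varphi-\varphi_o$ for $r\geq R$, they are
\begin{gather}
d+|\varphi'|+|\varphi''|\leq Ce^{-c|r-R|}\ ,\label{P1}\\
\int_0^\infty\Phi(\varphi)\varphi'^2dr=\int_{-\infty}^\infty\Phi(\varphi_0)\varphi_0'^2dx+O(1/R)
\quad\mbox{for any fixed smooth }\Phi\ ,\label{P2}\\
\langle f,Lf\rangle\geq c\left(\|f\|^2+\|\nabla f\|^2\right)
\quad\mbox{for radial $f$ with }\langle f,\psi\rangle=0\ .\label{P3}
\end{gather}

To derive Eq.~(\ref{P1}), put $E=K\varphi'^2/2-W$. Equation (\ref{nuc}) gives $E'=-2K\varphi'^2/r$ and $E(\infty)=0$, so that
\[
0\leq E\leq E(0)=-W(\varphi(0))\leq\Delta p=O(\Delta\mu)\ .
\]
Hence $\varphi'$ is bounded. Also $W(\varphi(0))<0$, which forces $\varphi(0)-\varphi_i\to0$. The constant $\varphi_i$ solves Eq.~(\ref{nuc}), so by continuous dependence the radius $R_1$ at which $\varphi$ passes midway between the minima tends to infinity.

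Since $K\varphi'^2/2\geq W$, the layer in which $\varphi$ keeps a fixed small distance from both minima has bounded thickness. On either side of this layer the distance $d$ from the nearer minimum satisfies $\nabla^2d\geq c^2d$. We compare it with $\sinh(cr)/r$ inside and with $e^{-cr}/r$ outside, and then use the interior estimates for derivatives. This gives Eq.~(\ref{P1}) with $R_1$ in place of $R$. The identity $E(0)=\int2K\varphi'^2dr/r$ now becomes
\begin{equation}
\Delta p=2\sigma_R/R_1+O(R_1^{-2})\ .
\label{lap}
\end{equation}
As $\sigma_R$ is bounded above and below, $1/R_1$ is of the order of $\Delta\mu$. It follows that $|\varphi'|/r\leq C\Delta\mu$ for all $r$.

Next, regard $P=|\varphi'|$ as a function of $\varphi$, and let $P_0=(2W_0/K)^{1/2}$. Integration of $E'$ gives
\[
E\leq C\Delta\mu\,|\varphi-\varphi_o|\ ,\qquad E(0)-E\leq C\Delta\mu\,|\varphi-\varphi(0)|\ .
\]
We insert the first bound for $r\geq R_1$, and the second for $r\leq R_1$, into $KP^2/2=W+E$. The values $\varphi_o$ and $\varphi(0)$ lie within $O(\Delta\mu)$ of the zeros of $P_0$, and $P_0$ vanishes linearly there. Therefore $|P^2-P_0^2|\leq C\Delta\mu\,(P_0+\Delta\mu)$, which implies $|P-P_0|\leq C\Delta\mu$. Because $\varphi'^2dr=P\,|d\varphi|$, Eq.~(\ref{P2}) holds with an error $O(\Delta\mu)$. In particular $\sigma_R=\sigma+O(\Delta\mu)$, and Eq.~(\ref{lap}) gives $R_1=R+O(1)$. This proves Eqs.~(\ref{P1}) and (\ref{P2}).

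It follows also that $W''(\varphi(R_1+x))$ tends uniformly to $W_0''(\varphi_0(x))$, with $\varphi_0$ centered at its midpoint. The normalized function $r\psi$ tends in $L^2(dx)$ to the normalized $|\varphi_0'|$. The latter is the ground state of $-Kd^2/dx^2+W_0''(\varphi_0)$, with eigenvalue zero, and a gap separates it from the rest of the spectrum. Applying this to $rf$, extended by zero to $r<0$, we get $\langle f,Lf\rangle\geq c\|f\|^2$. Together with $\langle f,Lf\rangle\geq K\|\nabla f\|^2-C\|f\|^2$ this yields Eq.~(\ref{P3}).

We can now evaluate $Q_z$ on the rigid shift (\ref{J0}). By Eq.~(\ref{P1}), $J^0=O(re^{-cR})$ for $r\leq R/2$, and
\begin{align}
J^0&=(R^2/r^2)\left[\bar u-u_i+O(1/R)\right]\ , && r\geq R/2\ ,\nonumber\\
J^0&=q/r^2+O(e^{-cr})\ ,\quad q=R^2\left[\Delta u+O(1/R)\right]\ , && r\geq2R\ .
\label{J0as}
\end{align}
The region $r<R$ and the variation of $A$ and $\bar u$ across the wall contribute $O(R^{-3}R^2)$ to the integral of $J^0\cdot AJ^0$. Hence
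\[
\int J^0\cdot AJ^0d^3x=4\pi R^3|G\Delta u|^2+O(1/R)=4\pi R^2\left[az^2+(b-\Gamma)z\right]+O(1/R)\ .
\]
For a radial displacement the viscous integrand is
\[
\tau(\xi):\nabla\xi=\nu(\dv\xi)^2-8\eta\,\frac{\xi}{r}\dv\xi+12\eta\,\frac{\xi^2}{r^2}\ .
\]
For $J^0$ we have $|\xi|\leq C\min(1,R^2/r^2)$ and $\dv(\rho\xi)=\rho'$. With Eq.~(\ref{J0as}) this gives
\[
\dv\xi=(1-\xi)\rho'/\rho=\rho_i\rho'/\rho^2+O\!\left(R^{-1}e^{-c|r-R|}\right).
\]
So, by Eq.~(\ref{P2}), $B_\tau(J^0)=4\pi R^2\Gamma+O(\nu_*R)$. The region $r\geq2R$ contributes only $O(\nu_*R)$ to it. Using Eq.~(\ref{apriori}) and $\sigma_R=\sigma+O(1/R)$, we find
\begin{equation}
Q_z(J^0)=4\pi R^2\left(az^2+bz\right)-8\pi\sigma+O(1/R)\ .
\label{QJ0}
\end{equation}
This is the classical balance (\ref{cl}).

We shall also use a general bound on the viscous term. For a radial field $Y\in{\cal H}$ one has $\|\nabla Y\|=\|\dv Y\|$, and the Schwarz inequality gives $|Y(r)|\leq Cr^{-1/2}\|\dv Y\|$. Since $|\nabla\xi|\leq C(|\nabla Y|+|\varphi'||Y|)$ and $\int r\varphi'^2dr\leq CR$, we obtain
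\begin{equation}
zB_\tau(Y)\leq Cz\nu_*R\,\|\dv Y\|^2\leq CR^{-1}\|\dv Y\|^2\ .
\label{visc}
\end{equation}

The field $J^0$ leaves the outer phase undisturbed. To allow for its response we put $y=Gq$ and
\begin{equation}
\omega^*=G^T\,\frac{e^{-kr}}{r}\,y\ ,\qquad
J^*=G^{-1}\,\frac{(1+kr)e^{-kr}}{r^2}\,y\ ,\qquad
Y^*=J^*-\frac{q}{r^2}\ .
\label{star}
\end{equation}
Differentiation gives, for $r>0$,
\begin{equation}
A_oJ^*=-d\omega^*/dr\ ,\qquad H\dv Y^*=-\omega^*\ .
\label{stareq}
\end{equation}
Now $|y|\leq CR^{1/2}$, and the matrices $e^{-kr}$ and $(1+kr)e^{-kr}$ have norm at most one. Therefore
\begin{equation}
|\omega^*|\leq\frac{C}{Rr}\ ,\qquad
\left|\frac{d\omega^*}{dr}\right|\leq\frac{C}{Rr^2}\ ,\qquad
|Y^*|\leq\frac CR\ .
\label{starb}
\end{equation}
The last bound follows by integrating the second equation in (\ref{stareq}) from the origin. Diagonalization of $k$ reduces the following integrals to elementary ones:
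\begin{gather}
\int\dv Y^*\cdot H\dv Y^*d^3x=\int Y^*\cdot A_oY^*d^3x=2\pi\,y\cdot ky\ ,\nonumber\\
\int\frac{q}{r^2}\cdot A_oY^*d^3x=-4\pi\,y\cdot ky\ .
\label{ints}
\end{gather}
Here $y\cdot ky=R^4\Xi(z)+O(R^{-3/2})$, which is $O(R^{-1/2})$.

The trial field is $X=J^0+\chi Y^*$. The smooth cutoff $\chi$ is a function of $r/R$, equal to zero for $r\leq2R$ and to one for $r\geq3R$. By Eqs.~(\ref{stareq})--(\ref{ints}),
\begin{equation}
|\dv\chi Y^*|\leq\frac{C}{Rr}\ ,\quad
\|\dv\chi Y^*\|^2\leq CR^{-1/2}\ ,\quad
\|\nabla\dv\chi Y^*\|^2\leq CR^{-3}\ .
\label{cutb}
\end{equation}

Consider the difference $Q_z(X)-Q_z(J^0)$. The term $V(J^0,\chi Y^*)$ is exponentially small by Eqs.~(\ref{psi}) and (\ref{P1}), and the gradient energy of $\chi Y^*$ is $O(R^{-3})$. By Eq.~(\ref{visc}), $zB_\tau(\chi Y^*)=O(R^{-3/2})$. The viscous cross term involves $J^0$ only at $r\geq2R$, so the Schwarz inequality makes it $O(R^{-5/4})$. In the remaining terms we may replace $e''(\bar u)$, $A$ and $J^0$ by $H$, $A_o$ and $q/r^2$, with exponentially small errors. We may then replace $\chi$ by one, because by Eq.~(\ref{starb}) the region $r\leq3R$ contributes $O(1/R)$ with or without the cutoff. Equation (\ref{ints}) gives $(2\pi+2\pi-8\pi)\,y\cdot ky$ for these terms. Thus
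\begin{equation}
Q_z(X)=4\pi R^2\left[az^2+bz-\frac{2\sigma}{R^2}-R^2\,\Xi(z)\right]+O(1/R)\ .
\label{QX}
\end{equation}

It remains to show that $X$ is nearly optimal. Let $Y\in{\cal H}$ be radial, with $f=-\dv Y_1$ orthogonal to $\psi$, and put $\|Y\|_*^2=\|\dv Y\|^2+\|\nabla f\|^2$. Equations (\ref{forms}) and (\ref{P3}) give
\begin{equation}
Q_z(Y)\geq V(Y)\geq c\,\|Y\|_*^2\ .
\label{coer}
\end{equation}
With $\omega(r)=\int_r^\infty AX\,dr'$, integration by parts yields
\begin{align}
Q_z(X,Y)={}&\langle L\psi,f\rangle-K\langle\nabla\dv\chi Y_1^*,\nabla f\rangle+zB_\tau(X,Y)\nonumber\\
&+\int\left[e''(\bar u)\dv\chi Y^*+\omega\right]\cdot\dv Y\,d^3x\ .
\label{res}
\end{align}
We estimate the four terms in turn.

In the first term the orthogonality allows us to replace $L\psi$ by $-2K(r^{-2}-R^{-2})\psi$. By Eq.~(\ref{P1}) and $\psi(0)=0$, the norm of this function is $O(R^{-2})$. The second term is at most $CR^{-3/2}\|Y\|_*$ by Eq.~(\ref{cutb}). The third is at most $CR^{-1/2}\|Y\|_*$ by the Schwarz inequality, Eq.~(\ref{visc}) and $zB_\tau(X)\leq C$.

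In the fourth term, for $r\geq3R$, we have $X=J^*+O(e^{-cr})$ and hence $\omega=\omega^*+O(e^{-cr})$. By Eq.~(\ref{stareq}) the bracket is then $O(e^{-cr})$. For $r\leq3R$ we have $|X|\leq C$, so that
\[
|\omega|\leq|\omega(3R)|+CR\cdot R^{-3}\leq CR^{-2}\ ,
\]
and also $|\dv\chi Y^*|\leq CR^{-2}$. The norm of the bracket is therefore $O(R^{-2}R^{3/2})$. Altogether,
\begin{equation}
|Q_z(X,Y)|\leq CR^{-1/2}\|Y\|_*\ .
\label{resb}
\end{equation}

The perturbation $\delta\varphi=\psi-\dv\chi Y_1^*$ carried by $X$ is not orthogonal to $\psi$, since the overlap of its second part with $\psi$ is exponentially small. So every radial field has the form $\beta X+Y$, with $Y$ as above. Equations (\ref{coer}) and (\ref{resb}) give
\begin{equation}
Q_z(\beta X+Y)\geq\beta^2\left[Q_z(X)-C/R\right]\ .
\label{low}
\end{equation}
The growing mode is radial. It follows that $\kappa\leq z$ if $Q_z(X)\geq C/R$, whereas Eq.~(\ref{max}) gives $\kappa>z$ if $Q_z(X)<0$.

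Finally, put $z=\kc(1+\theta)$ with $|\theta|\leq1/2$. Then $G$ changes by $O(|\theta|R^{-3/2})$ from its value at $\kc$. So does $k=|H^{-1/2}G^T|$, because the matrix modulus is Lipschitz, with constant $\sqrt2$, in the Hilbert--Schmidt norm \cite{AY}. Equation (\ref{QX}) becomes
\begin{equation}
\frac{Q_z(X)}{4\pi}=R^2\kc(b+2a\kc)\,(\theta-\varepsilon)+O\!\left(\theta^2+|\theta|R^{-1/2}+R^{-1}\right).
\label{fin}
\end{equation}
The coefficient of $\theta-\varepsilon$ lies between $2\sigma$ and $4\sigma$. Take $\theta=\varepsilon\pm C_1/R$. For $R\geq C_1^2$ the remainder is $O(1/R)$, with a constant independent of $C_1$. For a sufficiently large $C_1$ the two signs therefore bound $\kappa$ from above and from below. This completes the proof of Eq.~(\ref{main}).

The conditions $\Delta\rho\neq0$ and $h_o\neq0$ were used only to obtain Eq.~(\ref{apriori}). If $\Delta\rho=0$ but $h_o\neq0$, as in a symmetric binary liquid, then $\kc\leq C\Lambda_*R^{-3}$. The result then remains true for bounded amplitudes.

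Let us apply Eq.~(\ref{main}) to ${\cal N}=2$ with fixed transport coefficients. The diffusive flux has one component, so $h_o$ and $\Lambda_o$ may be treated as numbers. The first row of $G$ is smaller than the second by a factor $O(R^{-3/2})$. To this accuracy the only nonzero element of $k$ is $(z/D)^{1/2}$. Here $D=\Lambda_o/\chi_p$ is the diffusivity, and $\chi_p$, the diagonal element of $H^{-1}$ belonging to $h$, is the susceptibility at constant pressure. We get
\begin{equation}
\kappa=\frac{DS}{R^2}\left[1+\sqrt S+O(1/R)\right],\qquad S=\frac{2\sigma\chi_p}{h_o^2R}\ .
\label{two}
\end{equation}

For an isothermal solution $S$ is, to leading order, the excess of the solute divided by the miscibility gap. The leading term is then the rate $D\,\delta c/R^2$ of Ref.~\cite{BZ}, where $\delta c$ is the supersaturation. For a pure fluid $h_o=\ell/T$, $\Lambda_o=\lambda/T$ and $\chi_p=c_p/T$, where $c_p$ is the heat capacity of the outer phase per unit volume. Hence
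\begin{equation}
\kappa=\frac{2\sigma\lambda T}{\ell^2R^3}\left[1+\left(\frac{2\sigma Tc_p}{\ell^2R}\right)^{1/2}+O(1/R)\right].
\label{pure}
\end{equation}
This proves the formula $\kappa_2$ of Kawasaki and of Turski and Langer. It also shows that the order $R^{-1/2}$ in Eq.~(\ref{main}) is attained, so the equality of the two nucleation rates is only asymptotic. The correction contains no transport coefficient. It comes from the finite extent of the diffusion cloud, whose influence on nucleation has been studied in a sharp interface model by Peters \cite{Pe}. For a vapor in a carrier gas, ${\cal N}=3$, Eqs.~(\ref{ab}) and (\ref{main}) combine the thermal and diffusive resistances, including the cross effects.

A baryon-free plasma corresponds to ${\cal N}=1$ and $\rho=w$. Then $b=\Gamma$ and $k=z/c_s$, where $c_s$ is the speed of sound. Equation (\ref{main}) gives
\begin{equation}
\kc=\frac{\left(\Gamma^2+8a\sigma/R^2\right)^{1/2}-\Gamma}{2a}\ ,\qquad
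\varepsilon=\frac{aR\kc^2}{c_s(\Gamma+2a\kc)}\ .
\label{one}
\end{equation}
As $\Gamma\to0$ we recover $\kappa_1$, together with the acoustic correction $R\kappa_1/2c_s$ contained in the sharp interface solution of Ref.~\cite{RF}. For $\Gamma^2\gg8\sigma(\Delta w)^2/(w_oR)$, on the other hand, $\kappa\simeq2\sigma/(\Gamma R^2)$. At any fixed viscosity the largest nuclei are in this second regime, where the rate is inversely proportional to the viscosity.

The expression $\kappa_3$ and that of Ref.~\cite{SMG} increase with viscosity, and so contradict Eq.~(\ref{max}). They cannot be the growth rate of Eqs.~(\ref{hydro}). For a pure fluid Eq.~(\ref{main}) gives, moreover, $\kappa\leq C\lambda/R^3$ whatever the viscosity, so viscous stress cannot take over the removal of latent heat. The momentum equation of Ref.~\cite{CK} differs from ours: as noted in Ref.~\cite{RF}, its restoring force vanishes in the homogeneous phase. Our conclusion concerns the usual equations, in which this force is the pressure gradient.

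The comparison has definite limits. We have taken Langer's formula as given, although it may fail at very weak damping \cite{GHSS}. The common statistical factor has not been evaluated, and Eq.~(\ref{main}) does not justify the capillary approximation for the barrier. The value (\ref{Gamma}) relies on the use of hydrodynamics inside the wall, and it does not describe free molecular accretion from a dilute gas. Within the field theory, the equality of the growth rates assumed in Ref.~\cite{BZ} has now been derived, together with its leading correction. It holds for any number of conserved densities, and in the inertial, viscous and diffusive regimes and all crossovers between them.

\end{document}
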